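# A short proof of integrality for the Iwahori–Hecke algebra of a finite reductive monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon asked whether the double coset basis of the Iwahori–Hecke algebra of a finite reductive monoid can be rescaled to have structure constants in $\mathbb Z[q]$. The affirmative answer is the main theorem of Godelle's *Generic Hecke algebra for Renner monoids*. We prove it from two short lemmas, for all finite reductive monoids, twisted ones included. We also correct two points in that paper, and give a short proof of its companion theorem on the generic Hecke algebra.

## 1. The theorem

Let $M$ be a finite reductive monoid, that is, the finite monoid of fixed points of a surjective endomorphism $\sigma$ of a reductive monoid over $\overline{\mathbb F}_p$. Let $G$ be its unit group, $B$ a Borel subgroup, $(W,S)$ the Weyl group, $R$ the Renner monoid and $\Lambda\subseteq R$ the cross-section lattice. As in [Go], we always regard $R$ as equipped with $S$ and $\Lambda$.

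Put $\varepsilon=|B|^{-1}\sum_{b\in B}b$. The Iwahori–Hecke algebra $\mathcal H(M,B)=\varepsilon\,\mathbb C[M]\,\varepsilon$ has the basis
$$a_r=\varepsilon r\varepsilon=\frac1{|BrB|}\sum_{x\in BrB}x\qquad(r\in R).$$

For $s\in S$ write $q_s=|BsB|/|B|=q^{c(s)}$, where $q>1$ and the $c(s)$ are positive integers. If $\sigma$ is the Frobenius map of an $\mathbb F_q$-structure, take that $q$; then $c\equiv1$ when $G$ is split. The choice $q=p$ is available for every $\sigma$.

For $e\in\Lambda$, the centraliser $W(e)$ of $e$ in $W$ is a standard parabolic subgroup. Let $w_e$ and $w_0$ be the longest elements of $W(e)$ and $W$, and put
$$\nu_e=e\,w_ew_0,\qquad N=\{\nu_e: e\in\Lambda\}.$$
Since $R=W\Lambda W=WNW$, the set $S\cup N$ generates $R$. Give each letter $s\in S$ the weight $c(s)$ and each letter $\nu\in N$ the weight $c(\nu)=0$. Define
$$\ell(r)=\text{the least total weight of a word in }S\cup N\text{ representing }r.$$
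A word attaining this weight is *minimal*.

**Theorem 1.** *Put $T_r=q^{\ell(r)}a_r$. For $r\in R$ and $s\in S$, exactly one of the following cases occurs, and*
$$T_sT_r=\begin{cases}
T_{sr}&\text{if }\ell(sr)=\ell(r)+c(s),\\
q_sT_r&\text{if }sr=r,\\
(q_s-1)T_r+q_sT_{sr}&\text{if }\ell(sr)=\ell(r)-c(s).
\end{cases}\tag{1}$$
*For $\nu\in N$,*
$$T_\nu T_r=q^{\ell(r)-\ell(\nu r)}\,T_{\nu r},\qquad \ell(r)-\ell(\nu r)\ge0.\tag{2}$$
*All structure constants of the basis $(T_r)$ are values at $q$ of polynomials with integer coefficients that depend only on $R$ and $c$.*

For split monoids the polynomials therefore depend on $R$ only, as asserted in [Go, Theorem 0.1]. For twisted monoids, polynomials in the single variable $q$ must involve $c$ (§5.1). Written in the variables $q_s$, they again depend on $R$ only (Proposition 5).

### Earlier work

Solomon [So] proved the theorem for $M_n(\mathbb F_q)$, using the simple reflections and a nilpotent shift matrix as generators. Renner established the Bruhat decomposition [R1, R3] and developed a geometric length function, whose elements of length zero satisfy $B\nu=\nu B$ [R2]; see also [PPR].

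Putcha [P2] treated general $M$ with rational structure constants. The rules for the basis $(a_r)$, which involve $q^{-1}$, are recalled in [ACT, §3]. Passing from them to an integral form in Solomon's normalisation requires the inequality in (2).

The only general treatment of integrality that I know is Godelle's [Go]. It proceeds through:

- a normal form and a presentation of $R$;
- two Matsumoto-type lemmas;
- a case-by-case construction of a generic algebra;
- double coset formulas in the algebraic monoid, and their descent to $M$.

One of those double coset formulas is false, and the normalisation proposed there is not integral (§5.1).

### What is new

The main contribution is the proof in §3. It needs no presentation of $R$, no formula for the length, no computation of orbit sizes or dimensions, and no generic algebra.

From [So] and [Go] I take the idea of a word length in which the singular generators are free of cost. Godelle's free generators are the idempotents $e$, whereas ours are Renner's elements $\nu_e$. The inequality in (2) is then immediate from the definition of $\ell$. Rule (1) follows from an exchange lemma, modelled on Tits's argument for BN-pairs [Bo, Ch. IV, §2].

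The proof of Theorem 1 is complete at the end of §3. Section 4 contains refinements. Section 5 proves Godelle's companion Theorem 0.2, and shows that the natural specialisation of his algebra is at $q^{-1}$.

## 2. Standard facts

We use the same letter for an element of $R$ and a representative in $M$, and write $1$ for the identity $a_1=\varepsilon$. Put $B^-=w_0Bw_0^{-1}$.

**(F1)** (Iwahori; see [GP, §8.4].) For $w\in W$, we have $a_sa_w=a_{sw}$ if $sw>w$, and $a_wa_s=a_{ws}$ if $ws>w$. Moreover
$$a_s^2=(1-q_s^{-1})a_s+q_s^{-1}.$$
Hence $a_s$ is invertible, and for every $w$ we have $a_{sw}=a_s^{\pm1}a_w$ and $a_{ws}=a_wa_s^{\pm1}$, for suitable signs.

**(F2)** $M=\bigsqcup_{r\in R}BrB$ and $R=\bigsqcup_{e\in\Lambda}WeW$.

**(F3)** Let $e\in\Lambda$, and let $LU\supseteq B$ and $LU^-\supseteq B^-$ be the opposite parabolic subgroups of $G$ attached to $W(e)$. The Levi subgroup $L$ commutes with $e$, and the unipotent radicals satisfy $Ue=\{e\}=eU^-$.

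Facts (F2) and (F3) belong to the basic structure theory of these monoids; see [P1], [R3] and [R4, Chs. 4, 8, 10].

In the setting of (F3), put $B_L=B\cap L$ and $B_L^-=B^-\cap L$, so that $B=B_LU$ and $B^-=U^-B_L^-$. If $w$ is shortest in $wW(e)$, it preserves the signs of the roots of $L$, so $wB_Lw^{-1}\subseteq B$. If $w$ is longest, it reverses them, so $wB_L^-w^{-1}\subseteq B$.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $r\in R$, $\nu\in N$ and $s\in S$.*

(a) *$a_\nu a_r=a_{\nu r}$ and $a_ra_\nu=a_{r\nu}$.*

(b) *$a_{sr}=a_s^{\pm1}a_r$ and $a_{rs}=a_ra_s^{\pm1}$, for suitable signs.*

*Proof.* Fix $e\in\Lambda$, and consider elements of the two forms
$$y=ev\quad(v\text{ shortest in }W(e)v),\qquad z=uew_0\quad(u\text{ longest in }uW(e)).$$
By (F3),
$$By=eB_Lv\subseteq yB,\qquad zB=ueB^-w_0=uB_L^-ew_0\subseteq Bz.$$
So $\varepsilon y\varepsilon=y\varepsilon$ and $\varepsilon z\varepsilon=\varepsilon z$, which gives
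$$a_ra_y=a_{ry},\qquad a_za_r=a_{zr}\qquad\text{for all }r\in R.\tag{3}$$
The element $\nu_e=e(w_ew_0)=w_eew_0$ has both forms. This proves (a).

Since $W(e)$ commutes with $e$, every $r\in WeW$ can be written as $r=wy$ and as $r=zw'$, with $w,w'\in W$ and $y,z$ as above. By (3) and (F1),
$$a_{sr}=a_{sw}a_y=a_s^{\pm1}a_wa_y=a_s^{\pm1}a_r,\qquad a_{rs}=a_za_{w's}=a_za_{w'}a_s^{\pm1}=a_ra_s^{\pm1}.\qquad\blacksquare$$

For $i=\pm1$, the quadratic relation can be written $a_s^i-a_s^{-i}=(1-q_s^{-i})(1-a_s^{-i})$. If $a_s^ia_r\ne a_{sr}$, then $a_s^{-i}a_r=a_{sr}$ by Lemma 2(b). Therefore
$$a_s^ia_r\neq a_{sr}\quad\Longrightarrow\quad a_s^ia_r-a_{sr}=(1-q_s^{-i})(a_r-a_{sr}).\tag{4}$$
The same holds with $s$ on the right.

**Lemma 3 (exchange).** *Suppose $a_sa_r\ne a_{sr}$. From any word for $r$ one obtains a word for $sr$ by deleting a suitable letter $t\in S$ with $c(t)=c(s)$. Consequently $\ell(sr)=\ell(r)-c(s)$.*

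*Proof.* Call $m\in R$ *good* if $a_sa_m=a_{sm}$. The empty prefix of the word is good, and the whole word is not. So there is a good prefix $m$, followed by a letter $t$, such that $mt$ is not good. By Lemma 2(a), $t\notin N$. Thus $t\in S$, and $a_{mt}=a_ma_t^i$ for some $i=\pm1$. Then
$$a_sa_{mt}=a_{sm}a_t^i,$$
and this element differs from $a_{smt}$. Compute the difference by (4), once on each side:
$$0\ne(1-q_s^{-1})(a_{mt}-a_{smt})=(1-q_t^{-i})(a_{sm}-a_{smt}).$$
The $a_r$ form a basis, so $mt=sm$ and $q_s=q_t^i$. As $q_s,q_t>1$, we get $c(s)=c(t)$. The equality $s\cdot mt=m$ says that multiplying by $s$ deletes the letter $t$.

Applied to a minimal word, this gives $\ell(sr)\le\ell(r)-c(s)$. The reverse inequality holds because $r=s\cdot sr$. $\blacksquare$

*Proof of Theorem 1.* Suppose $sr\ne r$. By Lemma 2(b), after interchanging $r$ and $sr$ if necessary, $a_sa_r=a_{sr}$. Then
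$$a_sa_{sr}=(1-q_s^{-1})a_{sr}+q_s^{-1}a_r\ne a_r,$$
so Lemma 3, applied to $sr$, gives $\ell(sr)=\ell(r)+c(s)$. The case $r=1$ shows that $T_s=q_sa_s$. The two products now read
$$T_sT_r=T_{sr},\qquad T_sT_{sr}=(q_s-1)T_{sr}+q_sT_r.$$
These are the first and third cases of (1). If $sr=r$, Lemma 2(b) gives $a_sa_r=a_r$, which is the second case.

The equality in (2) is Lemma 2(a). The inequality holds because the letter $\nu$ has weight zero.

Finally, let $x_1\cdots x_k$ be a minimal word for $r$. Its suffixes are minimal, so (1) and (2) give $T_r=T_{x_1}\cdots T_{x_k}$. Thus any product $T_rT_{r'}$ is computed by $k$ successive applications of (1) and (2). The coefficients in these rules are polynomials in $q$ over $\mathbb Z$, determined by $R$ and $c$. $\blacksquare$

## 4. Refinements

Lemma 2 is left–right symmetric, so the mirror images of Lemma 3, (1) and (2) also hold.

### 4.1. The normalisation is Solomon's

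**Proposition 4.** *For $r\in WeW$, we have $T_r=|B\nu_eB|^{-1}\sum_{x\in BrB}x$.*

*Proof.* Suppose $\ell(sr)>\ell(r)$. The element $T_1+T_s$ is $|B|^{-1}$ times the sum of the group $B\cup BsB$. So $(T_1+T_s)a_r=a_r+q_sa_{sr}$ is invariant under left multiplication by $s$. Comparing the coefficients of $r$ and $sr$ in $\mathbb C[M]$ gives $|BsrB|=q_s|BrB|$. The same holds on the right. Hence $q^{-\ell(r)}|BrB|$ is constant on $WeW$, and its value at $\nu_e$ is $|B\nu_eB|$. $\blacksquare$

In particular, the $T_w$ with $w\in W$ form Iwahori's basis.

### 4.2. Polynomials that depend on $R$ only

We use two more standard properties of $R$ [R4]. It is an inverse monoid, with anti-involution $(wew')^*=w'^{-1}ew^{-1}$. Also $W(e)=W^\star(e)\times W_\star(e)$, where both factors are standard parabolic subgroups and $W_\star(e)=\{w:we=ew=e\}$.

**Proposition 5.** *The structure constants of $(T_r)$ are the values at $(q_s)_{s\in S}$ of polynomials over $\mathbb Z$ that depend only on $R$.*

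*Proof.* First, the letter $t$ in Lemma 3 is conjugate to $s$. Indeed, we found $sm=mt\ne m$. Write $m=wew'$. The reflections $s'=w^{-1}sw$ and $t'=w'tw'^{-1}$ satisfy $x:=s'e=et'\neq e$. Computing $xx^*$ and $x^*x$ shows that $s',t'\in W(e)$. A reflection in $W(e)$ lies in one of its two factors, and $s',t'\notin W_\star(e)$. So both lie in $W^\star(e)$, and $s'e=t'e$ forces $s'=t'$.

For a conjugacy class $C$ of simple reflections, let $\ell_C(r)$ be the least number of letters from $C$ in a word for $r$. Suppose $\ell(sr)>\ell(r)$. As in Lemma 3, $\ell_C(sr)-\ell_C(r)$ is $1$ if $s\in C$ and $0$ otherwise. The same holds on the right. The function $c$ is constant on classes, all these lengths vanish on $N$, and $R=WNW$. Hence
$$\ell=\sum_Cc(C)\,\ell_C.$$
So a word is minimal exactly when it is minimal for every $\ell_C$. Neither this condition nor the case distinction in (1) involves $c$. The coefficient in (2) is the monomial $\prod_Cq_C^{\ell_C(r)-\ell_C(\nu r)}$, whose exponents are nonnegative. The last paragraph of §3 now gives the result. $\blacksquare$

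### 4.3. The generic algebra

We use the classical device of commuting operators [Bo, Ch. IV, §2, Exercise 23].

$(\ast)$ *Let $V$ be a module over a commutative ring and let $\mathbf 1\in V$. Let $\mathcal L,\mathcal R$ be mutually commuting subalgebras of $\operatorname{End}V$ with $\mathcal L\mathbf 1=\mathcal R\mathbf 1=V$. Then $V$ is an associative algebra with identity $\mathbf 1$, on which $\mathcal L$ and $\mathcal R$ act as the left and right multiplications.*

Indeed, if $\lambda\in\mathcal L$ and $\lambda\mathbf 1=0$, then $\lambda V=\mathcal R\lambda\mathbf 1=0$. So $\lambda\mapsto\lambda\mathbf 1$ identifies $\mathcal L$ with $V$.

**Proposition 6.** *Let $\mathbf q$ be an indeterminate. Rules (1) and (2), with $\mathbf q$ in place of $q$, define an associative $\mathbb Z[\mathbf q]$-algebra with basis $(T_r)_{r\in R}$. It specialises to $\mathbb Z[R]$ at $\mathbf q=1$ and, over $\mathbb C$, to $\mathcal H(M,B)$ at $\mathbf q=q$.*

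*Proof.* Let $V$ be the free $\mathbb Z[\mathbf q^{\pm1}]$-module on symbols $[r]$. For $x\in S\cup N$ put
$$\lambda_x[r]=[xr]+\alpha\,([r]-[xr]),$$
where $\alpha=1-\mathbf q^{-c(x)}$ if $\ell(xr)<\ell(r)$, and $\alpha=0$ otherwise. Define $\rho_x$ by the mirror formula. At $\mathbf q=q$ these operators become left and right multiplication by $a_x$. So $D=\lambda_x\rho_y-\rho_y\lambda_x$ vanishes at $\mathbf q=q$.

We show $D[r]=0$ by induction on $\ell(r)$. If $x\in S$, then $\lambda_x^2=(1-\mathbf q^{-c(x)})\lambda_x+\mathbf q^{-c(x)}$. Hence $D\lambda_x+\lambda_xD$ is a multiple of $D$, and $\lambda_x$ preserves $\ker D$. If moreover $\ell(xr)<\ell(r)$, then $[r]=\lambda_x[xr]$ and induction applies. The same holds for $y$. So we may assume $\lambda_x[r]=[xr]$ and $\rho_y[r]=[ry]$. Then
$$D[r]=\alpha\,([ry]-[xry])-\beta\,([xr]-[xry]),$$
with $\alpha\in\{0,1-\mathbf q^{-c(x)}\}$ and $\beta\in\{0,1-\mathbf q^{-c(y)}\}$. This vanishes at $q>1$. So either both terms are zero, or $ry=xr$ and $\alpha=\beta$. In both cases $D[r]=0$.

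Minimal words show that $[1]$ generates $V$ under the $\lambda_x$, and also under the $\rho_x$. So $(\ast)$ applies. The elements $\mathbf q^{\ell(r)}[r]$ satisfy (1) and (2), and as in §3 they span a $\mathbb Z[\mathbf q]$-subalgebra. Both specialisations are read off from the rules. $\blacksquare$

## 5. Relation to Godelle's paper

All references are to the arXiv version of [Go].

### 5.1. Two corrections

**The normalisation.** Let $|r|$ be the least number of letters from $S$ in a word in $S\cup\Lambda$ representing $r$. Godelle uses the basis $T'_r=q^{|r|}a_r$, together with the formula $BeBrB=BerB$ [Go, Proposition 0.3(ii)].

Take $M=M_2(\mathbb F_q)$, with $B$ upper triangular, $e=\operatorname{diag}(1,0)$ and $s$ the transposition. For $b\in B$,
$$ebs=\begin{pmatrix}b_{12}&b_{11}\\0&0\end{pmatrix}.$$
This lies in $BesB$ if $b_{12}=0$, and in $BeB$ otherwise. So the formula fails, and
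$$T'_eT'_s=(q-1)T'_e+q^{-1}T'_{es}.$$
In our basis the same product reads $T_eT_s=(q-1)T_e+qT_{es}$.

**The weights.** The groups $SL_2(q)$ and $SU_3(q)$ both have $R=\{1,s\}$, with $q_s=q$ and $q_s=q^3$ respectively. Let $\mu_{x,y}^z$ be the structure constants in any rescaling of the double coset basis. Then
$$\frac{(\mu_{s,s}^s)^2}{\mu_{s,s}^1\,\mu_{1,1}^1}=\frac{(q_s-1)^2}{q_s},$$
which differs for the two groups. So no normalisation gives them the same structure constants. For twisted monoids, "depends on $R$ only" must therefore be read as in Theorem 1 or Proposition 5.

### 5.2. Godelle's generic algebra

Godelle's companion theorem is nevertheless true as an abstract isomorphism. We prove it without using any lemma of [Go].

His algebra is defined for *generalised Renner monoids*, a class that contains all Renner monoids. We need the following parts of the definition.

- $R$ is an inverse monoid with $R=W\Lambda W$, where the unit group $W$ is a Coxeter group on $S$, and $\Lambda$ is a set of representatives for the $W$-conjugacy classes of idempotents.
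- Any two comparable idempotents are simultaneously conjugate into $\Lambda$. In particular, comparable conjugate idempotents are equal.
- $W(e)=W^\star(e)\times W_\star(e)$ as in §4.2, and $W^\star(e')\subseteq W^\star(e)$ whenever $e'\le e$ in $\Lambda$.

**Theorem 7.**

(a) *For every generalised Renner monoid $R$, rules (1) and (2), with $N,\ell,c,q$ replaced by $\Lambda,|\cdot|,1,\mathbf q$, define an associative $\mathbb Z[\mathbf q]$-algebra $\mathcal H(R)$ with basis indexed by $R$.*

(b) *If $R$ is the Renner monoid of $M$, then $\mathcal H(M,B)$ is isomorphic to the complex specialisation of $\mathcal H(R)$ at $\mathbf q=q$.*

Part (a) is [Go, Theorem 1.27] and part (b) is [Go, Theorem 0.2].

*Proof.* Let $D_e$ be the set of shortest representatives of $W/W(e)$, and put $Y=\{ev: e\in\Lambda,\ v^{-1}\in D_e\}$. In Steps 1 and 2, $l$ denotes the Coxeter length.

**Step 1.** *If $y=ev\in Y$ and $f\in\Lambda$, then $yf=e'v'\in Y$ with $e'\le e$ and $l(v')\le l(v)$.*

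We have $yf=gv$, where $g=e\cdot vfv^{-1}$ is idempotent. Let $e'\in\Lambda$ be conjugate to $g$. Since $g\le e$ and $v^{-1}gv\le f$, we have $e'\le e$ and $e'\le f$, and
$$g=xe'x^{-1},\qquad v^{-1}gv=x'e'x'^{-1}$$
for some $x\in W(e)$ and $x'\in W(f)$. Thus $x^{-1}vx'\in W(e')$.

Let $d$ be the shortest element of $W(e)vW(f)$. Every element of this double coset is a length-additive product $w_1dw_2$ with $w_1\in W(e)$ and $w_2\in W(f)$. Applied to $x^{-1}vx'$, this gives $d\in W(e')$. Applied to $v$, it gives $v\in dW(f)$. Hence $g=e\cdot dfd^{-1}\ge e'$, and so $g=e'$.

Write $v=kv'$ with $k\in W(e')$ and $v'^{-1}\in D_{e'}$. The $W^\star(e')$-component of $k$ lies in $W(e)$, so it is trivial by the minimality of $v$. Thus $yf=e'v=e'v'$.

**Step 2.** *Proof of (a).*

Every $r\in R$ is uniquely $ukev$ with $e\in\Lambda$, $u,v^{-1}\in D_e$ and $k\in W^\star(e)$. Indeed, $rr^*$ and $r^*r$ determine $e,u,v$, and then $k$ is determined. The number $l(u)+l(k)+l(v)$ is the minimum of $l(w)+l(w')$ over all expressions $r=wew'$. It grows by at most $1$ under right multiplication by $s\in S$. By Step 1, it does not grow under right multiplication by $f\in\Lambda$. So it equals $|r|$.

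Let $K$ be a commutative ring with units $\xi_s$, constant on conjugacy classes. Let $H$ be the Iwahori–Hecke algebra of $W$ over $K$, with standard basis $(h_w)$ normalised by $h_s^2=(1-\xi_s^{-1})h_s+\xi_s^{-1}$. Let $H_e$ and $H_e^\star$ be the parabolic subalgebras for $W(e)$ and $W^\star(e)$. There is a retraction $H_e\to H_e^\star$ sending $h_s$ to $1$ for $s\in W_\star(e)$. Use it to form the $H$-bimodule
$$V(\xi)=\bigoplus_{e\in\Lambda}V_e,\qquad V_e=H\otimes_{H_e}H_e^\star\otimes_{H_e}H.$$
It has the basis $[ukev]=h_u\otimes h_k\otimes h_v$, and
$$h_w[y]=[wy]\qquad(w\in W,\ y\in Y).\tag{5}$$

For $f\in\Lambda$, the linear map $[r]\mapsto[rf]$ sends $h_w[y]$ to $h_w[yf]$, by (5) and Step 1. So it is left $H$-linear. By the symmetry $r\mapsto r^*$, the map $[r]\mapsto[fr]$ is right $H$-linear. Maps of the first kind clearly commute with maps of the second. By $(\ast)$, $V(\xi)$ is an algebra containing $H$, generated by $H$ and the $[f]$, with $[f][r]=[fr]$ and $[r][f]=[rf]$.

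Now take $K=\mathbb Z[\mathbf q^{\pm1}]$ and $\xi_s=\mathbf q$. Write $r=wy$ with $w=uk$ and $y=ev$, so that $w$ is shortest in $wW_\star(e)$. By Deodhar's lemma [GP, Lemma 2.1.2], there are two possibilities for $s\in S$:

- $sw$ is also shortest in its coset, and then $|sr|-|r|=l(sw)-l(w)$;
- $sw>w$ and $sw\in wW_\star(e)$, and then $sr=r$.

By (5), the elements $\mathbf q^{|r|}[r]$ therefore satisfy the required rules. As in §3, they span a $\mathbb Z[\mathbf q]$-subalgebra.

**Step 3.** *If $R$ is finite, $K=\mathbb C$ and all $\xi_s>0$, then*
$$V(\xi)\cong\prod_{e\in\Lambda}\operatorname{Mat}_{|D_e|}\big(\mathbb C[W^\star(e)]\big).\tag{6}$$

This is the usual matrix-unit argument for inverse monoids; compare [P2]. Refine the order on $\Lambda$ to a total order. By Step 1 and its mirror image, the partial sums of the $V_e$ form a chain of ideals. We compute in the subquotient $V_e$. There $[e]h_w[e]=[ewe]$ vanishes for $w\notin W(e)$, because $e\cdot wew^{-1}<e$.

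Let $\tau:H\to\mathbb C$ take the coefficient of $h_1$. Then $\tau(h_wh_{w'})$ is positive if $ww'=1$ and zero otherwise [GP, §8.1]. For $u,u'\in D_e$ and $k\in W(e)$, the coefficient of $h_k$ in $h_{u^{-1}}h_{u'}$ is thus a positive multiple of $\tau(h_{(uk)^{-1}}h_{u'})$. It vanishes unless $u=u'$ and $k=1$. So
$$[e]\,h_{u^{-1}}h_{u'}\,[e]=\delta_{u,u'}\,\kappa_u[e],\qquad\kappa_u>0.$$
Hence $xE_{u,u'}\mapsto\kappa_{u'}^{-1}h_u\,x\,[e]\,h_{u'^{-1}}$ is an algebra isomorphism $\operatorname{Mat}_{|D_e|}(H_e^\star)\to V_e$.

Every subquotient therefore has an identity, so $V(\xi)$ is their direct product. The algebra $H_e^\star$ is semisimple by the positivity of $\tau$. By Tits's deformation theorem [GP, §7.4], a semisimple complex Iwahori–Hecke algebra of a finite Coxeter group is isomorphic to the group algebra. This proves (6).

**Step 4.** *If $R$ is the Renner monoid of $M$ and $\xi_s=q_s^{-1}$, then $h_s\mapsto a_s^{-1}$, $[e]\mapsto a_e$ defines an isomorphism $V(\xi)\to\mathcal H(M,B)$.*

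By (F1) there is a homomorphism $\theta:H\to\mathcal H(M,B)$ with $\theta(h_w)=(a_{w^{-1}})^{-1}$. Its image contains every $a_w$.

For $s\in S\cap W(e)$ we have $eBs=B_LesU\subseteq BesB$. Together with (3), this gives $a_ea_s=a_{es}=a_sa_e$, which equals $a_e$ if $s\in W_\star(e)$. So there is a well-defined bimodule map $\varphi:V(\xi)\to\mathcal H(M,B)$, given on $V_e$ by
$$\varphi(h\otimes h'\otimes h'')=\theta(hh')\,a_e\,\theta(h'').$$

Let $y=ev\in Y$. Since $v^{-1}$ preserves the signs of the roots of $L$, we have $vBv^{-1}\subseteq U^-B$. So $evBv^{-1}\subseteq eB$, and $a_ya_{v^{-1}}=a_e$. This says that $\varphi[y]=a_y$. By (3), the image of $\varphi$ contains every $a_wa_y=a_{wy}$. So $\varphi$ is surjective, and hence bijective by dimension.

Finally, for $h\in H$ and $f\in\Lambda$, Step 1 and (3) give
$$\varphi(h[y]\,[f])=\theta(h)a_{yf}=\theta(h)a_ya_f=\varphi(h[y])\,\varphi[f].$$
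Thus $\varphi$ respects right multiplication by a set of generators, and is an algebra isomorphism.

By (6), the isomorphism type of $V(\xi)$ is the same for $\xi_s=q_s^{-1}$ and for $\xi_s=q$. This proves (b). $\blacksquare$

For split $M$, Step 4 identifies $\mathcal H(M,B)$ explicitly with Godelle's algebra at $\mathbf q=q^{-1}$. This agrees with the inverse in the relation $P_{i+1}=qP_iT_i^{-1}P_i$ of Halverson's presentation of the $q$-rook monoid algebra [Ha].
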